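\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathcal{L}_p}
\newcommand{\optf}{\mathrm{OPT}_{\mathsf{fair}}}
\newcommand{\opta}{\mathrm{OPT}_{\mathsf{asgn}}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fairClu}{\textsc{Fair $(k,p)$-Clustering}}
\newcommand{\fairAsgn}{\textsc{Fair $p$-Assignment}}

\title{Tight Bounds on the Violation in Fair Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair clustering, the share of each protected group in each cluster must lie in a prescribed interval, and a point may belong to up to $\Delta$ groups. Bera, Chakrabarty, Flores and Negahbani (NeurIPS 2019) turn any $\rho$-approximation for ordinary $\ell_p$ clustering into a $(\rho+2)$-approximation that violates the fairness constraints by an additive $4\Delta+3$. They ask whether a violation is necessary. We improve their theorem and prove matching lower bounds, assuming $\mathrm{P}\ne\mathrm{NP}$.
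\begin{itemize}[noitemsep]
\item The ratio $\rho+2$ can be achieved with violation $O(\sqrt\Delta)$. Every constant-factor approximation needs violation $\Omega(\sqrt\Delta)$.
\item With no violation, the problem cannot be approximated within $n^{1-\eps}$ in any $\ell_p$ norm, even for \emph{disjoint} groups on a line.
\item The term $+2$ cannot be lowered for any $p$, even with violation $n^{1-\eps}$. For $p=\infty$, the resulting ratio $5$ is the exact approximation threshold.
\end{itemize}
\end{abstract}

\section{Introduction}

Clustering is often the step at which an automated system decides which people will be treated alike. If a protected group is concentrated in a few clusters, then whatever is decided cluster by cluster falls unevenly on that group. Chierichetti et al.~\cite{CKLV} therefore asked for clusterings in which every cluster is demographically balanced. Bera et al.~\cite{BCFN} and, independently, Bercea et al.~\cite{Bercea} gave the question its now standard form.

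The main theorem of~\cite{BCFN} makes any clustering algorithm fair at two prices. The approximation ratio grows from $\rho$ to $\rho+2$, and each fairness constraint may be missed by $4\Delta+3$ points. It has remained open whether these prices must be paid. In particular, Remark~3 of~\cite{BCFN} asks for a constant-factor approximation with no violation.

\emph{We show that the right violation is $\Theta(\sqrt\Delta)$, that it cannot be removed even for disjoint groups, and that the loss of $2$ in the ratio is unavoidable.}

\medskip\noindent{\bf The fairness notion.}
We use the model of~\cite{BCFN} unchanged. Group $i$ comes with bounds $\beta_i\le\alpha_i$, and it must make up between a $\beta_i$ and an $\alpha_i$ fraction of each cluster. Groups may overlap, and $\Delta$ is the largest number of groups containing one point. The objective is the $\ell_p$ norm of the distances from points to their centers. This covers $k$-median, $k$-means, $k$-center and $k$-supplier.

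\medskip\noindent{\bf Our results.}
We obtain ratio $\rho+2$ with violation $200\sqrt\Delta$ (Theorem~\ref{thm:main}). The proof is a short reduction to the recent algorithmic solution of the Koml\'os problem~\cite{GFL,Li}. It rounds any fractional fair assignment without increasing the cost. The improvement is asymptotic, and for small $\Delta$ the earlier roundings remain preferable.

Most of the paper shows that this theorem is the best one of its form. A violation of order $\sqrt\Delta$ is necessary for every $p$ and every constant ratio (Theorem~\ref{thm:sqrt}). That bound says nothing when $\Delta=1$, the case in which an exactly fair algorithm has been most sought. We rule one out too (Theorem~\ref{thm:exact}). The obstruction is arithmetic: a cluster of size $s$ has room for $\lfloor\alpha_i s\rfloor$ members of group $i$, and the jumps of these functions can encode a graph. Finally, ratio $3$ cannot be beaten even when an optimal unconstrained solution is supplied, and for $p=\infty$ ratio $5$ cannot be beaten at all (Theorem~\ref{thm:ratio}). For finite $p$ we do not determine the best ratio. For $k$-median it lies between $3$ and $3+2/e$, where the upper bound uses the algorithm of~\cite{OAI}.

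\medskip\noindent{\bf Comparison with recent works.}
For overlapping groups, $4\Delta+3$ is to our knowledge the best previous bound. It is the one used by Cheng et al.~\cite{CMSD} in their recent algorithm for Euclidean fair $k$-means, and our rounding can replace it there. They also prove that a factor $3-\eps$ is NP-hard for the \emph{squared} Euclidean objective. Theorem~\ref{thm:ratio} concerns the norm itself in general metrics, so for $p=2$ it gives $9-\eps$ on their scale. For disjoint groups, violations of at most $2$ are known~\cite{Bercea,SMYD}, and for $k$-center with centers chosen among the points the ratio $3$ is known~\cite{HL}.

Without violation, Dai, Makarychev and Vakilian~\cite{DMV} give an $O(\log k)$-approximation for $k$-median with $\ell$ disjoint groups in time $n^{O(\ell)}$. They ask what is possible in polynomial time; see also~\cite{EBSD}. Vakilian~\cite{Vak} recently obtained $O(\log k)$ in polynomial time for the related \emph{pairwise} notion of fairness, and left open whether his method extends to our model. Theorem~\ref{thm:exact} shows that no such algorithm exists here. The closest earlier hardness result is due to Bandyapadhyay et al.~\cite{BCFJMV}. They prove $n^{1-\eps}$-hardness for pairwise fair $k$-median with \emph{overlapping} groups, and show that two disjoint groups are at least as hard as soft uniform capacitated $k$-median.

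\subsection{Other related works}
Guo, Fang and Lu proved the Koml\'os conjecture and gave the first polynomial algorithm for it in the real RAM model~\cite{GFL}. We use the algorithm of Li~\cite{Li}, which has polynomial bit complexity; Akbas and Sra~\cite{AS} have a better constant in the arithmetic model. Rounding one binary digit at a time goes back to Lov\'asz, Spencer and Vesztergombi~\cite{LSV}. See~\cite{DS} for discrepancy with several colors, and~\cite{Rot} for discrepancy rounding with an objective function.

Our lower bounds also borrow known tools. Amplifying discrepancy by Hadamard matrices is the idea of Charikar, Newman and Nikolov~\cite{CNN}. Soundness against small integer assignments is in the spirit of Dinur~\cite{Din}. The set system in Section~\ref{sec:ratio} is Feige's~\cite{Fei}.

\section{Preliminaries}

We are given a set $C$ of $n$ clients and a set $F$ of facilities in a metric space with distance $d$. Several clients may share a location. A \emph{solution} $(S,\phi)$ consists of at most $k$ facilities $S\subseteq F$ and a map $\phi:C\to S$. Its \emph{clusters} are the sets $\phi^{-1}(f)$. Its cost $\cost(S;\phi)$ is the $\ell_p$ norm of $(d(v,\phi(v)))_{v\in C}$, for a fixed $p\in[1,\infty]$. The \emph{vanilla} problem is to minimize this cost. For running times, we regard the numbers $d(v,f)^p$ as rational inputs when $p$ is finite.

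\begin{definition}[\fairClu]
The input also contains groups $C_1,\dots,C_\ell\subseteq C$, with each client in at most $\Delta$ of them, and bounds $\alpha,\beta\in[0,1]^\ell$. A set $X\subseteq C$ has \emph{violation at most $\lambda$} if
\[
\beta_i|X|-\lambda\;\le\;|X\cap C_i|\;\le\;\alpha_i|X|+\lambda\qquad\text{for all }i\in[\ell],
\]
and it is \emph{fair} if this holds with $\lambda=0$. The same words apply to a solution when they apply to all its clusters. The least cost of a fair solution is $\optf$. A \emph{$(t,\lambda)$-algorithm} runs in polynomial time and, whenever a fair solution exists, returns a solution with cost at most $t\cdot\optf$ and violation at most $\lambda$.
\end{definition}

A union of $m$ clusters of violation at most $\lambda$ has violation at most $m\lambda$. In particular, \emph{a union of fair clusters is fair}. In our constructions, \emph{neutral} clients belong only to a dummy group with $\beta=0$ and $\alpha=1$.

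We now state the main theorem and the three lower bounds.

\begin{theorem}\label{thm:main}
For every $p\in[1,\infty]$, a $\rho$-approximation algorithm for the vanilla problem yields a $(\rho+2,\,200\sqrt\Delta)$-algorithm for \fairClu.
\end{theorem}

\begin{theorem}\label{thm:exact}
Unless $\mathrm{P}=\mathrm{NP}$, there is no $(n^{1-\eps},0)$-algorithm for any $p\in[1,\infty]$ and $\eps>0$. This holds even if $\Delta=1$, all $\beta_i$ are zero, the points lie on a line, and $k=|F|$.
\end{theorem}

\begin{theorem}\label{thm:sqrt}
Unless $\mathrm{P}=\mathrm{NP}$, the following hold, even on a line.
\begin{enumerate}[label=(\alph*),noitemsep]
\item There are absolute constants $c>0$ and $\Delta_0$ such that, for every finite $p$, every $\eps>0$ and every fixed $\Delta\ge\Delta_0$, there is no $(n^{1/p-\eps},\,c\sqrt\Delta)$-algorithm.
\item For $p=\infty$ and every constant $t\ge1$, there are $c_t>0$ and $\Delta_t$ such that, for every fixed $\Delta\ge\Delta_t$, there is no $(t,\,c_t\sqrt\Delta)$-algorithm.
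\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ratio}
Unless $\mathrm{P}=\mathrm{NP}$, the following hold for every $\eps>0$, with $\Delta$ part of the input.
\begin{enumerate}[label=(\alph*),noitemsep]
\item For every $p\in[1,\infty]$ there is no $(3-\eps,\,n^{1-\eps})$-algorithm, even if an optimal vanilla solution is given.
\item For $p=\infty$ there is no $(5-\eps,\,n^{1-\eps})$-algorithm.
\end{enumerate}
\end{theorem}

Part (a) is the case $\rho=1$ of ``$\rho+2$ is optimal''. For $p=\infty$ the vanilla problem is $k$-supplier, which has $\rho=3$~\cite{HS}. So part (b) matches Theorem~\ref{thm:main} exactly.

\section{Algorithm for the \fairClu\ problem}

We keep the two stages of~\cite{BCFN}. The vanilla algorithm chooses the centers $S$, and the clients are then reassigned to $S$. Only the rounding in the second stage is new.

\subsection{Reducing \fairClu\ to \fairAsgn}

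The \fairAsgn\ problem asks for a cheapest fair assignment to a given set $S$. Let $\opta(S)$ be its value. We include the proof of the next lemma for completeness.

\begin{lemma}[\cite{BCFN}]\label{lem:reduce}
If $(S,\phi)$ is a $\rho$-approximate vanilla solution, then $\opta(S)\le(\rho+2)\optf$.
\end{lemma}
\begin{proof}
Take an optimal fair solution $(S^*,\phi^*)$. Move each of its clusters, as a whole, to the point of $S$ nearest to its center. The resulting assignment $\phi'$ is fair, because its clusters are unions of fair clusters. For every client $v$,
\[
d(v,\phi'(v))\le d(v,\phi^*(v))+d(\phi^*(v),\phi(v))\le 2d(v,\phi^*(v))+d(v,\phi(v)).
\]
Now take norms and use $\cost(S;\phi)\le\rho\cdot\optf$.
\end{proof}

\subsection{Algorithm for the \fairAsgn\ problem}

A \emph{fractional assignment} is a matrix $x\in[0,1]^{C\times S}$ whose rows sum to one. It is \emph{fair} if
\begin{equation}\label{eq:lp}
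\beta_i\sum_{v\in C}x_{v,f}\;\le\;\sum_{v\in C_i}x_{v,f}\;\le\;\alpha_i\sum_{v\in C}x_{v,f}\qquad\text{for all }f\in S,\ i\in[\ell].
\end{equation}

\begin{theorem}\label{thm:round}
Given a fair fractional assignment $x$ and costs $c_{v,f}$, one can find in polynomial time an assignment $\phi$ with violation at most $200\sqrt\Delta$ such that $x_{v,\phi(v)}>0$ for all $v$ and $\sum_v c_{v,\phi(v)}\le\sum_{v,f}c_{v,f}x_{v,f}$.
\end{theorem}

The proof uses the following form of the Koml\'os theorem.

\begin{theorem}[Li~\cite{Li}, building on~\cite{GFL}]\label{thm:komlos}
Given rational vectors $w_1,\dots,w_m$ of Euclidean norm at most $1$, a deterministic polynomial-time algorithm finds signs $\sigma_j\in\{\pm1\}$ with $\|\sum_j\sigma_jw_j\|_\infty<99$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Discard the centers that receive no mass. Let $\gamma_{f,i}=\sum_{v\in C_i}x_{v,f}/\sum_{v\in C}x_{v,f}$. Then $\gamma_{f,i}\in[\beta_i,\alpha_i]$ and $\sum_i\gamma_{f,i}\le\Delta$. Define $a_{v,f}\in\mathbb{Q}^{S\times[\ell]}$ to have entry $\one[v\in C_i]-\gamma_{f,i}$ in each coordinate $(f,i)$, and entry zero in the coordinates of the other centers. Then
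\[
\|a_{v,f}\|_2^2\le\sum_i\big(\one[v\in C_i]+\gamma_{f,i}\big)\le2\Delta .
\]
Put $A(y)=\sum_{v,f}y_{v,f}\,a_{v,f}$, so that $A(x)=0$. If $y$ is integral and $X$ is its cluster at $f$, then $A(y)_{f,i}=|X\cap C_i|-\gamma_{f,i}|X|$. Hence $y$ has violation at most $\|A(y)\|_\infty$.

Let $b=\lceil\log_2(n|S|)\rceil$. For each client, round all entries down to multiples of $2^{-b}$, and give the removed mass to the cheapest center in that client's support. Call the result $y$. Neither the cost nor the support has grown. Each entry has changed by at most $|S|2^{-b}\le1/n$, so $\|A(y)\|_\infty\le1$.

For $j=b,b-1,\dots,1$, the entries of $y$ are multiples of $2^{-j}$, and we remove their last digit as follows.
\begin{enumerate}[noitemsep]
\item Each row has an even number of odd multiples of $2^{-j}$, since it sums to one. Pair them up within the row.
\item To the pair $(v,f),(v,f')$ attach the vector $w=a_{v,f}-a_{v,f'}$, which has norm at most $2\sqrt\Delta$. Divide these vectors by a rational number in $[2\sqrt\Delta,\,2.01\sqrt\Delta]$ and apply Theorem~\ref{thm:komlos}. This gives signs with $\|\sum\sigma w\|_\infty\le199\sqrt\Delta$.
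\item If $\sum\sigma\,(c_{v,f}-c_{v,f'})>0$, where the sum is over the pairs, reverse all the signs.
\item For each pair, add $\sigma2^{-j}$ to $y_{v,f}$ and subtract it from $y_{v,f'}$.
\end{enumerate}
An odd multiple of $2^{-j}$ in $[0,1]$ lies in $[2^{-j},1-2^{-j}]$. So $y$ remains a fractional assignment, and its entries are now multiples of $2^{-j+1}$. The cost and the support do not grow, and $A(y)$ moves by at most $199\sqrt\Delta\cdot2^{-j}$ in each coordinate. At the end $y$ is integral and $\|A(y)\|_\infty\le1+199\sqrt\Delta\le 200\sqrt\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $S$ with the vanilla algorithm. For finite $p$, minimize $\sum d(v,f)^px_{v,f}$ subject to~\eqref{eq:lp}. For $p=\infty$, find the least distance $R$ for which~\eqref{eq:lp} has a solution supported on pairs with $d(v,f)\le R$. In both cases Theorem~\ref{thm:round} gives an assignment of cost at most $\opta(S)$, and Lemma~\ref{lem:reduce} finishes the proof.
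\end{proof}

\section{Exact fairness with disjoint groups}

We prove Theorem~\ref{thm:exact} by a reduction from vertex cover in graphs of maximum degree three, which is NP-hard~\cite{GJS}. The graph has vertices $1,\dots,\nu$ and $m$ edges, and the budget is $K\in[\nu]$.

Each vertex will be a large cluster, and one group will force the cluster sizes to be multiples of $R$ apart from $K$ spare clients. A vertex that receives a spare client gains one extra seat for each incident edge, and every edge needs such a seat.

\medskip\noindent{\bf The instance.}
Assign the first $m$ primes to the edges. Write $q_e$ for the prime of $e$ and $P$ for the largest one. For a large integer $L$, put
\begin{gather*}
Q_v=\prod_{e\ni v}q_e\le P^3,\qquad b_{v,e}=\lceil Q_v/q_e\rceil-1,\qquad R=KP+3m+1,\\
Y=2\nu L,\qquad T=RY,\qquad u_v=TQ_v-Y .
\end{gather*}
Note that $q_e$ divides $Q_v$ if and only if $v\in e$. Apart from the neutral clients, there is a group $C_0$ and a group $C_e$ for each edge. The groups are disjoint, their lower bounds are zero, and their upper bounds are
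\[
\alpha_0=\frac1R,\qquad \alpha_e=\frac1R+\frac1{RTq_e}.
\]
Thus a cluster of size $s=Ru+j$, with $0\le j<R$, is fair if and only if it has
\begin{equation}\label{eq:cap}
\text{at most $u$ clients of $C_0$,\quad and at most }\ u+\frac jR+\frac{s}{RTq_e}\ \text{ clients of each $C_e$.}
\end{equation}
The facilities are the positions $0,1,\dots,\nu L$ on the line, and $k=|F|$. We call position $vL$ \emph{hub} $v$, for $v\in[\nu]$. The clients are placed as follows, and all those not listed are neutral.
\begin{itemize}[noitemsep]
\item Hub $v$ has $Ru_v$ clients, with $u_v$ in $C_0$ and $u_v+b_{v,e}$ in each $C_e$.
\item Position $0$ has $R+K$ clients, with one in $C_0$ and two in each $C_e$.
\item Every other position has a \emph{unit}: $R$ clients, with one in $C_0$ and one in each $C_e$.
\end{itemize}
Since $b_{v,e}\le Q_v\le u_v$, every position has at least $R-2m-1\ge K+m$ neutral clients. The totals are
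\begin{equation}\label{eq:totals}
n=R|C_0|+K,\qquad |C_e|=|C_0|+\sum_vb_{v,e}+1 .
\end{equation}

\begin{claim}\label{clm:yes}
If there is a vertex cover of size $K$, then $\optf\le(R\nu L)^{1/p}$.
\end{claim}
\begin{proof}
We first describe the clusters. Every position that is not a hub gets a unit, which is fair. Hub $v$ gets $Ru_v+j_v$ clients, where $j_v=1$ if $v$ is in the cover and $j_v=0$ otherwise. Its counts of $C_0$ and $C_e$ stay as they were, except that for each edge $e$, one endpoint in the cover gets one more client of $C_e$. Neutral clients make up the rest. These counts agree with~\eqref{eq:totals}.

For the cluster at hub $v$, of size $s$, we have
\[
\frac{s}{RTq_e}\ge\frac{u_v}{Tq_e}=\frac{Q_v}{q_e}-\frac1{Rq_e}\ge\frac{Q_v-1}{q_e}\ge b_{v,e}.
\]
If $v\in e$ and $j_v=1$, then adding $j_v/R$ gives at least $Q_v/q_e=b_{v,e}+1$. So~\eqref{eq:cap} holds.

To realize these counts, move across each gap between consecutive positions the net number of clients of each group that has to cross it. This is no client of $C_0$, at most one client of each $C_e$ (to the right), and either at most $K$ neutral clients to the right or at most $m$ to the left. Each position can supply what it has to send out of its own initial clients. So no client moves more than one step, and at most $R\nu L$ clients move.
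\end{proof}

\begin{claim}\label{clm:no}
If there is no vertex cover of size $K$, then every fair solution costs at least $L^{1/p}\cdot L/2$.
\end{claim}
\begin{proof}
Attach each center to a nearest hub, and let $X_v$ be the union of the clusters attached to hub $v$. Each $X_v$ is fair. Write $|X_v|=Ru'_v+j_v$ with $0\le j_v<R$. By~\eqref{eq:cap}, $\sum_vu'_v\ge|C_0|$. Since $n=R|C_0|+K$ and $K<R$, it follows that $\sum_vu'_v=|C_0|$ and $\sum_vj_v=K$.

Suppose that $|X_v|<RTQ_v$ for every $v$. Then~\eqref{eq:cap} gives
\[
|X_v\cap C_e|-u'_v<\frac{j_v}R+\frac{Q_v}{q_e}.
\]
If $j_v=0$, the right side is at most $b_{v,e}+1$. The same holds if $v\notin e$, because then $Q_v/q_e\le b_{v,e}+1-1/q_e$, while $j_v/R\le K/R\le1/q_e$. In both cases $|X_v\cap C_e|\le u'_v+b_{v,e}$. By~\eqref{eq:totals} this cannot hold for all $v$, so some endpoint of $e$ has $j_v\ge1$. Thus $\{v:j_v\ge1\}$ is a vertex cover of size at most $K$, a contradiction.

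Hence $|X_v|\ge RTQ_v=Ru_v+2R\nu L$ for some $v$. At most $R\nu L+K$ clients lie outside the hubs. So $X_v$ contains at least $R\nu L-K\ge L$ clients located at other hubs. Each of them is at distance at least $L/2$ from its center.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For every $p$, the bounds in Claims~\ref{clm:yes} and~\ref{clm:no} differ by a factor of at least $L/(2R\nu)$. Both $R$ and $n/L$ are bounded by a fixed polynomial in $\nu$. Taking $L=\nu^{O(1/\eps)}$ large enough makes the factor exceed $n^{1-\eps}$.
\end{proof}

\section{Lower bound on the violation}

This section and the next start from label cover. An instance is a simple bipartite graph $(U,W,E)$, an alphabet $\Sigma$, and maps $\pi_e:\Sigma\to\Sigma$ for $e\in E$. A labeling of the vertices \emph{satisfies} $e=(u,w)$ if $\pi_e$ sends the label of $u$ to the label of $w$.

\begin{theorem}[\cite{ALMSS,Raz}, in the regular form of~\cite{Fei}]\label{thm:lc}
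For every $\sigma>0$ there are constants $|\Sigma|$, $D_U$ and $D$ for which the following is NP-hard. Given an instance with all degrees in $U$ equal to $D_U$ and all degrees in $W$ equal to $D$, distinguish between (\textsc{yes}) some labeling satisfies all edges, and (\textsc{no}) no labeling satisfies more than a $\sigma$ fraction.
\end{theorem}

Both cases are preserved by taking disjoint copies, so instances may be assumed large. Also $D\ge1/\sigma$, since one edge at each $w\in W$ can always be satisfied.

\subsection{Two lemmas}

\begin{lemma}\label{lem:eq}
For every integer $T\ge1$ there are constants $D_0$ and $\gamma\in(0,1)$ for which the following is NP-hard. We are given equations $\sum_{j\in e}\chi_j=0$ in $N$ variables. Each equation $e$ has two or four distinct variables, and each variable occurs in at least one and at most $D_0$ equations. Distinguish between
\begin{itemize}[noitemsep]
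\item \textsc{yes}: there is a solution $\chi\in\{\pm1\}^N$ with $\sum_j\chi_j=0$;
\item \textsc{no}: every vector of odd integers in $[-T,T]$ violates at least $\gamma N$ equations.
\end{itemize}
\end{lemma}
\begin{proof}
Use Theorem~\ref{thm:lc} with $\sigma=1/(2T^2)$. Create a variable $\chi_{u,Q}$ for each $u\in U\cup W$ and $Q\subseteq\Sigma$. With bars denoting complements, the equations are
\begin{align}
\chi_{u,Q}+\chi_{u,\overline Q}&=0&&\text{for all }Q,\label{eq:e1}\\
\chi_{u,Q}+\chi_{u,Q'}+\chi_{u,\overline{Q\cup Q'}}+\chi_{u,\Sigma}&=0&&\text{for disjoint nonempty }Q,Q',\label{eq:e2}\\
\chi_{u,\pi_e^{-1}(Q)}+\chi_{w,\overline Q}&=0&&\text{for all $Q$ and }e=(u,w)\in E.\label{eq:e3}
\end{align}
In the \textsc{yes} case, set $\chi_{u,Q}=1$ if $Q$ contains the label of $u$, and $\chi_{u,Q}=-1$ otherwise.

In the \textsc{no} case, let $\chi$ have odd entries in $[-T,T]$. Suppose that~\eqref{eq:e1} and~\eqref{eq:e2} hold at $u$. Then $c_u(Q)=(\chi_{u,Q}-\chi_{u,\emptyset})/2$ is an additive integer set function, and $c_u(\Sigma)=-\chi_{u,\emptyset}\ne0$. Let $Q^+$ and $Q^-$ be the sets of labels on which it is positive and negative. We have $c_u(Q^+)-c_u(Q^-)\le T$, so the \emph{list} $Q^+\cup Q^-$ of $u$ has between $1$ and $T$ labels.

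Call an edge $e=(u,w)$ \emph{clean} if all equations at $u$, at $w$ and at $e$ hold. For a clean edge, $c_u(\pi_e^{-1}(b))=c_w(\{b\})$ for all $b\in\Sigma$. So some label in the list of $u$ projects into the list of $w$, and random labels from the lists satisfy $e$ with probability at least $T^{-2}$. Hence at most half of the edges are clean. A violated equation spoils at most $\max\{D_U,D\}$ edges, and $N=O(|E|)$.
\end{proof}

For $X,P\subseteq C$, let $\err_X(P)=|X\cap P|-|X||P|/n$. The next lemma turns many small errors into one large error, following~\cite{CNN}.

\begin{lemma}\label{lem:had}
Let $\mathcal P$ be a family of $M$ subsets of $C$, each meeting fewer than $D_1$ of the others, and let $D_1\le\Delta\le M$. In polynomial time one can define groups and bounds, with each client in at most $\Delta$ groups, such that for all $X\subseteq C$:
\begin{enumerate}[label=(\roman*),noitemsep]
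\item if $\err_X(P)=0$ for all $P\in\mathcal P$, then $X$ is fair;
\item if $|\err_X(P)|\ge1/8$ for at least $\gamma'M$ sets $P\in\mathcal P$, then $X$ has violation at least $\sqrt{\gamma'\Delta}/(32D_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be the largest power of two with $D_1h\le\Delta$, and let $H$ be an $h\times h$ Hadamard matrix. Greedily split $\mathcal P$ into $D_1$ classes of pairwise disjoint sets. Cut the classes into blocks $P_1,\dots,P_h$, padding with empty sets. There are at most $M/h+D_1\le2M/h$ blocks. For each block and each $i\in[h]$, create the two groups $G_i^\pm=\bigcup\{P_j:H_{ij}=\pm1\}$. Give each group $G$ the bounds $\alpha=\beta=|G|/n$. Each client is in at most $D_1$ blocks, and in $h$ groups of each. Clients in no block are neutral.

Since $\err_X$ is additive over disjoint sets, (i) holds. In (ii), some block contains at least $\gamma'h/2$ sets with error at least $1/8$. For this block let $z_j=\err_X(P_j)$. Then
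\[
\max_i\big|\err_X(G_i^+)-\err_X(G_i^-)\big|=\|Hz\|_\infty\ge\frac{\|Hz\|_2}{\sqrt h}=\|z\|_2\ge\frac18\sqrt{\frac{\gamma'h}2}.
\]
One of the two groups has at least half this error, and $h\ge\Delta/(2D_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sqrt}}

In both parts we take a system from Lemma~\ref{lem:eq} and define a family $\mathcal P$ of at most $(D_0+1)N$ sets. The groups come from Lemma~\ref{lem:had} with $D_1=4D_0$. In the \textsc{no} case we show that every cheap solution has a union of clusters $X$ with $|\err_X(P)|\ge1/8$ for at least $\gamma N$ sets $P$. Then $X$ has violation $\Omega(\sqrt\Delta)$. So does one of the clusters, because $k$ will be a constant. We use the fact that a violated equation has $|\sum_{j\in e}\chi_j|\ge2$, being a nonzero sum of an even number of odd integers.

\begin{proof}[Part (a)]
Take $T=1$, $F=\{0,2\}$ and $k=2$. Put one client for each variable at position $1$, and $Z\ge4N$ neutral clients at each of $0$ and $2$. For each equation $e$, the family $\mathcal P$ contains the set $P_e$ of clients of its variables.

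In the \textsc{yes} case, split the variables according to their signs. All errors vanish, so $\optf\le N^{1/p}$.

In the \textsc{no} case, take a solution of cost less than $(Z/8)^{1/p}$, and let $X$ be the cluster at $0$. Fewer than $Z/8$ neutral clients move, so $\big||X|-n/2\big|\le Z/8+N/2\le n/8$. Let $\chi_j=1$ if the client of $j$ is in $X$, and $\chi_j=-1$ otherwise. Then
\[
\err_X(P_e)=\frac12\sum_{j\in e}\chi_j+\Big(\frac12-\frac{|X|}n\Big)|e| ,
\]
which has absolute value at least $1/2$ for each violated equation. The gap in cost is $(Z/8N)^{1/p}$, and this exceeds $n^{1/p-\eps}$ for a suitable $Z=N^{O(1/\eps)}$.
\end{proof}

\begin{proof}[Part (b)]
Fix an integer $L>t$. Take $T=2L+1$, $F=\{0,2,\dots,2L\}$ and $k=L+1$. The clients are as follows.
\begin{itemize}[noitemsep]
\item Each odd position $1,3,\dots,2L-1$ has one copy of every variable.
\item Each equation $e$ has $|e|/2$ \emph{end clients} at $0$, and as many at $2L$.
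\item There are $N$ \emph{marker sets}, each consisting of one new client at every facility.
\item Each facility other than $0$ and $2L$ has $(\sum_e|e|-N)/2$ neutral clients. (The number $N$ is even.)
\end{itemize}
Let $P_e$ consist of the end clients of $e$ and all copies of its variables, so that $|P_e|=k|e|$. The family $\mathcal P$ consists of the sets $P_e$ and the marker sets.

In the \textsc{yes} case, send the copies of $j$ one step to the right if $\chi_j=1$, and one step to the left otherwise. Every cluster then has $n/k$ clients, including $|e|$ from each $P_e$ and one from each marker set. So $\optf\le1$.

In the \textsc{no} case, take a solution of cost at most $t$. Let $X$ be the union of the clusters with centers in $[0,L]$. It contains all end clients at $0$ and none at $2L$. Let $\theta=k|X|/n$, and let $\theta_0\in[0,k]$ be a nearest integer. If $|\theta-\theta_0|\ge1/8$, then all $N$ marker sets have error at least $1/8$ in absolute value. Otherwise, let $\zeta_j\in[0,L]$ be the number of copies of $j$ in $X$, and put $\chi_j=2(\zeta_j-\theta_0)+1$. These are odd integers in $[-T,T]$, and
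\[
\err_X(P_e)=\sum_{j\in e}\zeta_j+\frac{|e|}2-\theta|e|=\frac12\sum_{j\in e}\chi_j+(\theta_0-\theta)|e| .
\]
This has absolute value at least $1/2$ for each of the $\gamma N$ or more violated equations.
\end{proof}

\section{Lower bound on the approximation ratio}\label{sec:ratio}

We first show that groups can impose arbitrary homogeneous inequalities on the clusters, in a way that survives a large violation. We then use such inequalities in two reductions.

\subsection{Encoding linear inequalities}

A \emph{linear instance} has facilities $F$, a bound $k$, and $N$ \emph{types}. Type $j$ has a location and an integer mass $\mu_j\ge0$. There is also a list of inequalities $\langle\omega,x\rangle\le0$ with $\omega\in\mathbb Z^N$ and $\|\omega\|_\infty\le K$. All numbers are written in unary.

A \emph{splitting} consists of a set $S$ of at most $k$ facilities and vectors $x^f\ge0$, for $f\in S$, with $\sum_fx^f=\mu$. It is \emph{$\tau$-valid} if $\langle\omega,x^f\rangle\le\tau$ for all $\omega$ and $f$. Its cost is $(\sum_{j,f}x^f_j\,d(j,f)^p)^{1/p}$, or the largest distance used if $p=\infty$.

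\begin{lemma}\label{lem:enc}
Fix $\eps>0$. From a linear instance one can construct in polynomial time an instance of \fairClu\ on the same locations with the following properties. Every integral $0$-valid splitting gives a fair solution. Every solution with violation at most $n^{1-\eps}$ gives a $(1/k)$-valid splitting. Corresponding costs agree up to a fixed scaling factor.
\end{lemma}
\begin{proof}
For each type $j$ and each \emph{tag} $i\in[2K]$, place $\Lambda\mu_j$ clients of class $(j,i)$ at the location of $j$. Let $G_0$ contain all clients with tags at most $K$. For every $j$ and all $i\le K<i'$, form another group from $G_0$ by replacing class $(j,i)$ with class $(j,i')$. All these groups have $\alpha=\beta=1/2$. For each inequality $\omega$, let $G_\omega$ contain the classes $(j,i)$ with $i\le K+\omega_j$, and give it $\beta=0$ and $\alpha=1/2$.

Given an integral $0$-valid splitting, send $\Lambda x^f_j$ clients of each class $(j,i)$ to $f$. The resulting cluster $X$ has $|X\cap G_\omega|-|X|/2=\Lambda\langle\omega,x^f\rangle\le0$, and exactly half of it lies in each of the other groups.

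Conversely, let $X$ be the cluster at $f$ in a solution with violation $\lambda$. Define $\Lambda x^f_j$ to be the average, over the tags $i$, of the number of clients of class $(j,i)$ in $X$. Comparing $G_0$ with its variants shows that the counts of $(j,i)$ and $(j,i')$ differ by at most $2\lambda$ when $i\le K<i'$. So every count is within $4\lambda$ of its average, and
\[
\lambda\ge|X\cap G_\omega|-|X|/2\ge\Lambda\langle\omega,x^f\rangle-8KN\lambda .
\]
The splitting is therefore $(9KN\lambda/\Lambda)$-valid. Since $n=2K\Lambda\sum_j\mu_j$, a polynomially large $\Lambda$ makes $9KNn^{1-\eps}/\Lambda\le1/k$. The scaling factor is $(2K\Lambda)^{1/p}$.
\end{proof}

The number of groups does not depend on $\Lambda$. So for $\eps<1$ we can make $n^{1-\eps}$ far larger than the violation in Theorem~\ref{thm:main}.

\subsection{A set system}

Take a label cover instance from Theorem~\ref{thm:lc}. Add a dummy label $\bot$ with $\pi_e(\bot)=\bot$, and let $\Omega=[D]^{\Sigma\cup\{\bot\}}$. A \emph{slab} is a set $\Omega_{b,j}=\{z\in\Omega:z_b=j\}$. Number the edges at each $w\in W$ from $1$ to $D$, and let $j(e)$ be the number of $e$. The \emph{elements} are the pairs in $W\times\Omega$. For $u\in U$ and $a\in\Sigma\cup\{\bot\}$, define the set
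\[
A_{u,a}=\bigcup_{e=(u,w)}\{w\}\times\Omega_{\pi_e(a),\,j(e)} .
\]
It is \emph{proper} if $a\ne\bot$. The $|U|$ sets $A_{u,\bot}$ always partition the elements. In the \textsc{yes} case, so do the $|U|$ proper sets chosen by a satisfying labeling.

For $J\subseteq\Sigma\times[D]$, let $\theta_b(J)=|\{j:(b,j)\in J\}|/D$ and $\theta(J)=\max_{b\in\Sigma}\theta_b(J)$. Given a family of sets, let $J_w$ consist of the pairs $(\pi_e(a),j(e))$ for which $e=(u,w)$ is an edge and $A_{u,a}$ is a proper set in the family.

\begin{claim}\label{clm:list}
In the \textsc{no} case, for every family of at most $3|U|$ sets, the average $\bar\theta$ of $\theta(J_w)$ over $w\in W$ is at most $4\sqrt\sigma$.
\end{claim}
\begin{proof}
Let $L_u$ be the set of $a\in\Sigma$ with $A_{u,a}$ in the family. Give $w$ a label that attains $\theta(J_w)$. For a $\bar\theta$ fraction of the edges $(u,w)$, some label in $L_u$ projects to the label of $w$. At most a $3\sqrt\sigma$ fraction of the edges have $|L_u|>1/\sqrt\sigma$. Labeling each $u$ randomly from $L_u$ shows that $(\bar\theta-3\sqrt\sigma)\sqrt\sigma\le\sigma$.
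\end{proof}

\subsection{Proof of Theorem~\ref{thm:ratio}}

\begin{proof}[Part (a)]
The types are the elements, each with mass one. The facilities are all the sets $A_{u,a}$, and $k=|U|$. An element is at distance $1$ from the sets containing it, and at distance $3$ from the other sets. Two elements, or two sets, are at distance $2$. The sets $A_{u,\bot}$ serve everything at distance $1$, so they form an optimal vanilla solution.

For $J\subseteq\Sigma\times[D]$, define a function on $\Omega$ by
\[
\psi_J(z)=\frac1D+\theta(J)+\sum_{b\in\Sigma}\big(\one[(b,z_b)\in J]-\theta_b(J)\big).
\]
Its mean over $\Omega$ is $1/D+\theta(J)$. Its mean over a slab $\Omega_{b',j'}$ with $b'\in\Sigma$ is at least $1/D+\one[(b',j')\in J]$. Call $B\subseteq\Omega$ \emph{$J$-admissible} if it is empty, or if it is a slab $\Omega_{b,j}$ with $(b,j)\in J$ or $b=\bot$. For every $w$, every $J$ and every $J$-admissible $B$, impose the inequality
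\begin{equation}\label{eq:price}
\sum_{z\in B}x_{w,z}\le\sum_{z\in\Omega}\psi_J(z)\,x_{w,z}.
\end{equation}
There are constantly many inequalities for each $w$. We multiply them by $D$ to make the coefficients integers.

In the \textsc{yes} case, use the partition into proper sets, which serves everything at distance $1$. Each part meets $\{w\}\times\Omega$ either in nothing or in a slab $\Omega_{b',j'}$ with $b'\in\Sigma$. An admissible $B$ contains at most a $1/D$ fraction of this slab unless it equals the slab, in which case $(b',j')\in J$. So~\eqref{eq:price} holds.

In the \textsc{no} case, take a $(1/k)$-valid splitting, and define $J_w$ from its open sets. Each open set meets $\{w\}\times\Omega$ in a $J_w$-admissible set. Sum~\eqref{eq:price} over the open sets. The mass of $\{w\}\times\Omega$ served at distance $1$ is then at most $|\Omega|(1/D+\theta(J_w))+1$. By Claim~\ref{clm:list} and $|\Omega|\ge D\ge1/\sigma$, at most a $6\sqrt\sigma$ fraction of all the mass is served at distance $1$. The rest is served at distance $3$. The gap in cost is at least $3(1-6\sqrt\sigma)$ for every $p$. Choose $\sigma$ small and apply Lemma~\ref{lem:enc}.
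\end{proof}

For part (b) we join two copies of the set system by \emph{bridges}. Fairness will require that, for each hyperedge of an auxiliary hypergraph, one of its bridges has both ends served by a single center. We use the following result in its unweighted form.

\begin{theorem}[Dinur, Guruswami, Khot and Regev~\cite{DGKR}]\label{thm:hvc}
For every $\eta>0$ there is an $r$ for which the following is NP-hard. Given a hypergraph with hyperedges of size at most $r$, distinguish between (\textsc{yes}) some set of at most an $\eta$ fraction of the vertices meets every hyperedge, and (\textsc{no}) every set of at least an $\eta$ fraction of the vertices contains a hyperedge.
\end{theorem}

\begin{proof}[Part (b)]
Take $\sigma=1/1600$, and make a \emph{left} and a \emph{right} copy of the elements and the proper sets. Call two elements of one copy \emph{close} if they are equal or lie in a common set. Each element is close to at most $D'=DD_U|\Omega|$ elements.

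Let $s=\lceil10D'^2|U|/|W|\rceil$. This is a constant, since $|U|/|W|=D/D_U$, so we may assume that $|W|\ge s$. Identify $W$ with the integers modulo $|W|$. For all $w\in W$, $i\in[s]$ and $z,z'\in\Omega$, create a bridge with left end $(w,z)$ and right end $(w+i,z')$. There are $M=s|W||\Omega|^2$ bridges, and no two have the same pair of ends.

Let $\eta=\min\{1/(2|\Omega|^2),\,|U|/M\}$, which is also a constant. Obtain the label cover instance and the hypergraph of Theorem~\ref{thm:hvc} from the same SAT formula, so that both are \textsc{yes} instances or both are \textsc{no} instances. Disjoint copies preserve both cases of both problems. By taking copies of each before building the bridges, we may assume that the hypergraph has exactly $M$ vertices. We identify these vertices with the bridges.

\emph{The instance.} The facilities are the left sets, the right sets and the bridges, and $k=3|U|$. Each bridge $g$ has two locations $l_g$ and $r_g$, and there is one more location $o$. Form a bipartite graph between locations and facilities:
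\begin{itemize}[noitemsep]
\item $l_g$ is adjacent to $g$ and to the left sets that contain the left end of $g$;
\item $r_g$ is adjacent to $g$ and to the right sets that contain the right end of $g$;
\item $o$ is adjacent to all left sets.
\end{itemize}
The metric is the graph distance truncated at $5$. So a location and a facility are at distance $1$, $3$ or $5$.

For each hyperedge $h$ there is a type of mass $|h|-1$ at $o$, whose coordinate we write as $x^{\mathrm o}_h$. For each $g\in h$ there is a type of mass one at $l_g$ and another at $r_g$, with coordinates $x^{\mathrm l}_{h,g}$ and $x^{\mathrm r}_{h,g}$. The inequalities are
\begin{equation}\label{eq:bridge}
\sum_{g\in Q}\big(x^{\mathrm l}_{h,g}-x^{\mathrm r}_{h,g}\big)\le x^{\mathrm o}_h\qquad\text{for all hyperedges $h$ and all }Q\subseteq h .
\end{equation}

\emph{The \textsc{yes} case.} Open $|U|$ sets that cover the elements on each side. Also open at most $\eta M\le|U|$ bridges that meet every hyperedge. For each $h$, pick an open bridge $g\in h$ and send both of its types for $h$ to $g$. For every other $g'\in h$, send its right type to an adjacent open right set. Send its left type, together with one unit of the mass of $h$ at $o$, to an adjacent open left set. This splitting is integral, satisfies~\eqref{eq:bridge}, and has cost $1$.

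\emph{The \textsc{no} case.} Suppose there is a $(1/k)$-valid splitting of cost less than $5$. Say that a facility \emph{spans} $g$ if it is within distance $3$ of both $l_g$ and $r_g$. Inspecting paths of length three gives the following.
\begin{itemize}[noitemsep]
\item A left set spans $g$ only if it contains the left end of $g$, since otherwise it cannot reach $r_g$. The same holds for right sets and right ends.
\item A bridge spans $g$ only if their left ends are close and their right ends are close. So a bridge spans at most $D'^2$ bridges.
\end{itemize}
Define $J_w$ from the open left sets. If $\theta(J_w)<1$, we can choose $z\in\Omega$ with $(b,z_b)\notin J_w$ for all $b\in\Sigma$, and then no open left set contains $(w,z)$. By Claim~\ref{clm:list}, this happens for at least $9/10$ of the $w\in W$. The same is true on the right. So for each $i\in[s]$, at least $0.8|W|$ bridges with offset $i$ are spanned by no open set. The open bridges span at most $3|U|D'^2\le0.3s|W|$ bridges. Hence at least $s|W|/2\ge\eta M$ bridges are spanned by no open facility, and they contain a hyperedge $h$.

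Consider the vector $x$ of an open facility, and let $Q=\{g\in h:x^{\mathrm l}_{h,g}>0\}$. The facility spans no bridge of $h$, so $x^{\mathrm r}_{h,g}=0$ for all $g\in Q$. Then~\eqref{eq:bridge} gives $\sum_{g\in h}x^{\mathrm l}_{h,g}\le x^{\mathrm o}_h+\tau$, where $\tau$ is the error allowed in the splitting. Summing over the open facilities gives $|h|\le|h|-1+k\tau$.

This is a contradiction as soon as $\tau<1/k$. The argument used validity only in this last step, so it rules out every $(1/2k)$-valid splitting of cost less than $5$. Doubling the inequalities~\eqref{eq:bridge} before applying Lemma~\ref{lem:enc} gives $\tau=1/(2k)$ and leaves the \textsc{yes} case unchanged. This completes the proof.
\end{proof}

\begin{remark}
Three questions remain open. The first is the best ratio for finite $p$, in particular whether fair $k$-median has a $(3+\eps,\,O(\sqrt\Delta))$-algorithm. The second is whether Theorem~\ref{thm:ratio} holds for bounded $\Delta$. The third is the least violation that allows a constant ratio for disjoint groups, which by Theorem~\ref{thm:exact} cannot be zero.
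\end{remark}

\end{document}
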